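\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\bA{\mathbb A}
\def\cL{\mathcal L}\def\cS{\mathcal S}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cN{\mathcal N}\def\cF{\mathcal F}
\def\<{\langle}\def\>{\rangle}
\def\se{\mathsf e}\def\sd{\mathsf d}
\def\Rdef{R_{\rm def}}\def\Vdef{V^{\rm def}}
\newcommand{\hp}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Point Defects in Incommensurate Multilayers]{Point Defects in
Incommensurate Multilayers: Relaxation, Decay and Pinning}
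\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the far field of a point defect in a stack of incommensurate
two-dimensional crystals with nonlinear many-body interactions. For almost
all twist angles and weak interlayer coupling, the defect-free stack has a
smooth, phonon stable family of equilibria along which the layers slide
freely. For any such family, weakly coupled or not, the strain of a point
defect relative to the family decays like $r^{-2}$, and the far field is a
dipole of a continuum theory with phonon and phason fields.

The rate is sharp. In contrast with periodic crystals, ordinary finite
differences of the displacement, of every order, may decay only like
$r^{-1}$, and a single impurity selects the stacking at infinity.
\end{abstract}

\maketitle

\section{Introduction}

A simulation of a crystalline defect must truncate or coarsen the host
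crystal, and the resulting error is governed by the decay of the elastic
field. For periodic hosts this decay is well understood. Ehrlacher, Ortner
and Shapeev \cite{EOS} proved that the strain of a point defect in a
$d$-dimensional Bravais lattice is $O(r^{-d})$, and Olson and Ortner
\cite{OO} proved the same for multilattices. Later work covers dislocations
in multilattices \cite{OOWZ} and higher-order far-field expansions
\cite{BHO}. All of these results rest on Fourier analysis of a periodic
Hessian. In \cite[Section 5]{OO}, Olson and Ortner raise the problem of
defects in incommensurate bilayers, where they had neither periodicity nor a
continuum model to compare with. Twisted bilayers are the best-known example.

The present work solves this problem in the sliding (superlubric) regime, for
any number of layers. There are three obstacles. First, there is no obvious
reference state, since the layers deform one another everywhere. For coupled
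chains such a state is provided by Aubry--Mather theory \cite{AD,CLT}. In two
dimensions, Cazeaux, Luskin and Massatt \cite{CLM} minimize an energy with
continuum elasticity over functions of the local stacking. Hott, Watson and
Luskin \cite{HWL} study minimizers of the atomistic energy density and give
criteria, to be checked numerically, for their phonon stability. In the
quantum model of \cite{TCM}, regularity and stability are hypotheses. We know
of no earlier proof that a fully atomistic two-dimensional stack has a
relaxed state that is smooth in the stacking and phonon stable.

Second, the Hessian at such a state is quasi-periodic and has additional zero
modes, the \emph{phasons} \cite{Och}, which slide the layers over each other.
Third, the phasons are tangent to a curved family of equilibria, so one cannot
linearize about a single state. The local stacking instead solves a system
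with quadratic growth in the gradient. This is critical in two dimensions:
the function $s=\log\log|x|$ solves $\Delta s=-|\nabla s|^2$ and has finite
Dirichlet energy near infinity, but has no limit there.

Theorem~\ref{th:kam} constructs the relaxed state and proves its stability.
Our main result, Theorem~\ref{th:main}, shows that the strain of a point
defect, measured as local distance to the family of relaxed states, is
$O(r^{-2})$, and it identifies the far field. Theorem~\ref{th:pin} shows that
defect equilibria exist, that they pin the stacking, and that the estimates
of \cite{OO} for ordinary finite differences fail in this setting. Pinning of
phasons by disorder is familiar in physics; see for instance \cite{OF}.

The proofs share a change of variables and a normal form for the energy. The
factorization of the Hessian by means of its zero modes follows the Lagrangian
KAM method of Moser \cite{Moser} and Salamon and Zehnder \cite{SZ}, which has
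been developed for Frenkel--Kontorova models on a rigid substrate in
\cite{dlL,SdlL,HY}. Local regularity comes from the compactness method of
Avellaneda and Lin \cite{AL}, with the excess of \cite{GNO}, and the last
iteration is modelled on \cite{EOS}. The step that overcomes criticality is
Lemma~\ref{lem:coarse}: the quadratic term has mean zero over all stackings.

\subsection*{Outline}
Section~\ref{s:model} describes the model and states the results.
Section~\ref{s:prelim} constructs the change of variables, the normal form
and the continuum model. Section~\ref{s:proof} proves Theorem~\ref{th:main},
and Section~\ref{s:disc} discusses its scope. Theorems~\ref{th:kam}
and~\ref{th:pin} are proved in the appendix.

\section{Model and Main Results}\label{s:model}

Let $n\in\{2,3\}$, regard $\R^2$ as a subspace of $\R^n$, and write
$x=x^\parallel+x^\perp$ accordingly. We say that $x$ lies \emph{over}
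$B\subset\R^2$ if $x^\parallel\in B$. For $j=1,\dots,N$, where $N\ge2$, let
$\cL_j=\Z e_{j1}+\Z e_{j2}\subset\R^2$ be a lattice with density $\sd_j$ and
dual lattice $\cL_j^*$. The set of \emph{sites} $\Lambda$ is the disjoint
union of the $\cL_j$. In a formula involving a site $\ell$, the index $j$
denotes its layer. Each site carries $S_j\ge2$ atoms $a=(\ell,\alpha)$,
$0\le\alpha<S_j$. (A Bravais layer is a multilattice over $2\cL_j$.) A
\emph{configuration} assigns to each atom a position
$y(a)=y_\alpha(\ell)\in\R^n$.

We call the stack \emph{Diophantine} if there are $c>0$ and
$\tau\in\mathbb N$ such that
\begin{equation}\label{dio}
 |k_1+\dots+k_N|\ge c|k|^{-\tau}
 \qquad\text{for all }0\ne k\in\cL_1^*\times\dots\times\cL_N^*.
\end{equation}
If arbitrary lattices are rotated independently, then for fixed $k\neq0$ the
left side is less than $t$ on a set of angles of measure $O(t)$. By the
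Borel--Cantelli lemma, \eqref{dio} holds with $\tau=2N+1$ for almost all
twist angles.

The stackings are parametrized by the space of \emph{phases}
\[
 \cS:=\{s\in(\R^n)^N: s_1^\perp=\dots=s_N^\perp\}.
\]
In the stacking $s$, the site $\ell$ has reference position and disregistry
\[
 x_\ell(s):=\ell+s_j^\parallel,\qquad
 \omega_\ell(s):=(\ell+s_j-s_i\bmod\cL_i)_{i\ne j}
 \in\T_j:=\prod_{i\ne j}\R^2/\cL_i .
\]
A \emph{hull function} is a family of the form
$f_\ell(s)=f_j(\omega_\ell(s))$ with $f_j\in C^\infty(\T_j)$. As in
\cite{AD,CLM}, a hull function $U$ defines a family of configurations
\begin{equation}\label{family}
 Y^s_\alpha(\ell):=\ell+s_j+U_{j\alpha}(\omega_\ell(s)),\qquad s\in\cS.
\end{equation}
Constant $U$ describes a stack of rigid multilattices. For a disc $B$ we set
\[
 \dist_B(y,s):=\sup\big\{|y(a)-Y^s(a)|:
 \text{$y(a)$ or $Y^s(a)$ lies over $B$}\big\}.
\]

A \emph{site function} is a family $(V_\ell)_{\ell\in\Lambda}$ of functions
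of the configuration with the following properties.
\begin{enumerate}
\item[V.1] There are $r,\delta>0$ such that, for each $s$ and
$B=B_r(x_\ell(s))$, the function $V_\ell$ is defined on
$\{\dist_B(y,s)<\delta\}$. On this set it depends only on the $y(a)$ with
$Y^s(a)$ over $B$, and it is smooth with uniformly bounded derivatives of
each order.
\item[V.2] $V_\ell(y+b)=V_\ell(y)$ for $b\in\R^n$. Moreover, if
$t\in\prod_j\cL_j$ and $y^t(\ell):=y(\ell+t_j)$ is the relabelled
configuration, then $V_\ell(y^t)=V_{\ell+t_j}(y)$.
\end{enumerate}
The energy is the formal sum $\cE(y)=\sum_\ell V_\ell(y)$ of a scalar site
function. This includes smooth multilattice site potentials within each layer,
together with smooth many-body interlayer potentials with a cut-off radius.
Variations of $\cE$ in finitely supported directions are finite sums. We call
the components of $\delta\cE$ \emph{forces}, disregarding the sign.

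If every $Y^s$ is an equilibrium, then the derivatives $\partial_cY^s$ in
directions $c\in\cS$ are zero modes of the Hessian. They comprise $n$
translations and $2(N-1)$ phasons. We measure displacements $u$ and
configurations $y$ modulo these motions:
\begin{align*}
 \|u\|_s^2&:=\sum_{\xi\in\Z^2}\ \min_{c\in\cS}\
 \max_{Y^s(a)\text{ over }B_{R_0}(\xi)}|u(a)-\partial_cY^s(a)|^2,\\
 \se_y(\xi)&:=\inf_{s\in\cS}\dist_{B_{R_0}(\xi)}(y,s),\qquad \xi\in\Z^2.
\end{align*}
Here $R_0$ is a large radius, depending on $U$, which is fixed in
\S\ref{s:flat}. We call $\se_y$ the \emph{strain} of $y$. We say that $U$ is a
\emph{stable sliding state} if there is $\gamma_0>0$ such that
\begin{equation}\label{stable}
 \delta\cE(Y^s)=0\quad\text{and}\quad
 \<\delta^2\cE(Y^s)u,u\>\ge\gamma_0\|u\|_s^2
\end{equation}
for all $s\in\cS$ and all finitely supported $u$.

\begin{assumption}\label{ass}
The stack is Diophantine and $U$ is a stable sliding state.
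\end{assumption}

This is the counterpart of phonon stability in \cite{OO}. Our first result
shows that it is an open condition on the potential.

\begin{theorem}[Relaxation]\label{th:kam}
Suppose that Assumption~\ref{ass} holds, and let $V'$ be a scalar site
function. For small $|\varepsilon|$ the potential $V+\varepsilon V'$ has a
stable sliding state $U^\varepsilon$, which depends smoothly on $\varepsilon$
and satisfies $U^0=U$.
\end{theorem}

\begin{remark}[Weakly coupled layers]\label{rem:weak}
Let $n=2$, and let $V$ describe uncoupled multilattices, each a stable
equilibrium in the sense of \cite{OO}. Then $U$ is constant, $\|\cdot\|_s$ is
equivalent to the sum of the energy norms of the layers, and \eqref{stable}
holds. Hence \emph{for almost all twist angles, Assumption~\ref{ass} holds for
every sufficiently weak interlayer interaction $\varepsilon V'$.} In a periodic
layer the intralayer forces on the atoms of a site sum to zero. So
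$U^\varepsilon$ is not constant for small $\varepsilon\neq0$, unless $V'$ exerts
no net force on any site of any rigid stack.

For $n=3$, take stable planar layers at spacing $d_0$, and include in $V$ the
adhesion $k(b^\parallel)(|b^\perp|-d_0)^2$, $b=y(a')-y(a)$, between atoms of
adjacent layers. Here $0\le k\in C_c^\infty(\R^2)$ is positive on a large disc.
This term exerts no force in the rigid stack, and its Hessian controls
relative vertical displacements. Thus \eqref{stable} holds again.
\end{remark}

In \S\ref{s:corr} we derive from the atomistic model a constant elliptic
tensor $\bA$ on $\cS\otimes\R^2$. Let $G$ be the fundamental solution of
$-{\rm div}(\bA\nabla\,\cdot)$. Its gradient is smooth away from $0$ and
homogeneous of degree $-1$. For $\Pi=(\Pi_1,\Pi_2)\in\cS\otimes\R^2$ we write
$\nabla G:\Pi=\partial_1G\,\Pi_1+\partial_2G\,\Pi_2$.

\begin{theorem}[Decay and Far Field]\label{th:main}
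Suppose that Assumption~\ref{ass} holds. Let $y$ be a configuration with
$\se_y\in\ell^2(\Z^2)$ in which the force vanishes on all but finitely many
atoms. Then
\begin{equation}\label{main1}
 \se_y(\xi)\le C(1+|\xi|)^{-2},
\end{equation}
and there are $s_\infty\in\cS$ and $\Pi\in\cS\otimes\R^2$ such that, as
$|\ell|\to\infty$,
\begin{equation}\label{main2}
 y(\ell)=Y^{s(\ell)}(\ell)+O\big(|\ell|^{-2}\log|\ell|\big),
 \qquad s(\ell):=s_\infty-\nabla G(\ell):\Pi .
\end{equation}
\end{theorem}

\begin{remark}[Types of defect]
No smallness of the coupling, of $U$ or of the defect is required, and $y$
need not be stable. Nothing is assumed about the interactions in the core. The
theorem therefore covers substitutions, vacancies and interstitials: one
discards the surplus atoms and gives the missing ones arbitrary positions.
\end{remark}

For the last result, let $o$ be the origin of $\cL_1$ and let $\Vdef$ be a
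scalar site function. An impurity at $o$ is described by the energy
$\cE+\mu\Vdef_o$. Its \emph{pinning potential} is
$\Upsilon(s):=\Vdef_o(Y^s)$, a smooth function of $\omega_o(s)$.

\begin{theorem}[Existence, Pinning and Sharpness]\label{th:pin}
Suppose that Assumption~\ref{ass} holds. For each $\Vdef$ there are
$C,\delta>0$ such that the following hold for small $\mu>0$.
\begin{enumerate}
\item[(i)] There is an equilibrium $y^\mu$ with
$\|\se_{y^\mu}\|_{\ell^2}\le C\mu$ and
$\Upsilon(s_\infty)\le\min\Upsilon+C\mu$. It minimizes the energy with respect
to finitely supported perturbations that are small in $\ell^2$.
\item[(ii)] Every equilibrium with $\|\se_y\|_{\ell^2}\le\delta$ satisfies
$\|\se_y\|_{\ell^2}+|\nabla\Upsilon(s_\infty)|\le C\mu$.
\end{enumerate}
If some $U_{j\alpha}$ is not constant, then $\Vdef$ and
$e\in\{e_{j1},e_{j2}\}$ can be chosen so that in addition:
\begin{enumerate}
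\item[(iii)] The strain of $y^\mu$ is not $o(|\xi|^{-2})$. Let
$u=y^\mu-Y^{s_\infty}$ and $D_eu=u(\cdot+e)-u$. For every $m\ge1$ there is $c>0$
such that $|D_e^mu_\alpha(\ell)|\ge c/|\ell|$ on a subset of $\cL_j$ of positive
density. In particular, $D_eu\notin\ell^2$.
\end{enumerate}
\end{theorem}

Part (ii) shows that the stacking at infinity cannot be prescribed freely.
Part (iii) shows that the displacement need not even belong to the energy
space used for periodic crystals.

Below, $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, where $C$ depends only on the
lattices, $V$ and $U$ unless we say otherwise.

\section{Preliminaries}\label{s:prelim}

We assume \eqref{dio} throughout. Up to and including Lemma~\ref{lem:cell}, the
hull function $U$ is arbitrary; this is needed for Theorem~\ref{th:kam}.

\subsection{Calculus of hull functions}
For a field on $\Lambda$ let $D_if(\ell):=f(\ell+e_{ji})-f(\ell)$ and
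$D:=(D_1,D_2)$. For a pair of fields let $\curl J:=D_1J_2-D_2J_1$, so that
$\curl D=0$. Stars denote adjoints in $\ell^2(\Lambda)$.

These operators act on hull functions as Fourier multipliers. On the character
of $\T_j$ with frequency $k=(k_i)_{i\neq j}\ne0$, the multiplier of $D^*D$ is
comparable to $\dist(\sum_ik_i,\cL_j^*)^2\gtrsim|k|^{-2\tau}$. Writing $\bar f_j$
for the mean over $\T_j$, we obtain the decompositions
\begin{equation}\label{helm}
 f=\bar f_j+D^*\psi,\qquad
 J=\bar J_j+D(D^*D)^{-1}D^*J+\curl^*\beta
\end{equation}
with hull functions $\psi=D(D^*D)^{-1}(f-\bar f_j)$ and
$\beta=(D^*D)^{-1}\curl J$. In particular, averages of $f_\ell(s)$ over large
discs of $\cL_j$, with or without slowly varying weights, converge to
$\bar f_j$ uniformly in $s$ and in the centre. Derivatives $\partial_cf$,
$c\in\cS$, have mean zero. We use the inner product
$\hp{f,f'}:=\sum_j\sd_j\,\overline{(f\cdot f')}_j$, which is the sum of
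$f\cdot f'$ per unit area, and the Sobolev norms $\|f\|_k$ on the tori.

A \emph{local operator} is a matrix $B_{\ell\ell'}(s)$ that is smooth in $s$,
vanishes when $|x_\ell(s)-x_{\ell'}(s)|$ exceeds a fixed range, and is covariant
under the two symmetries in V.2. (Note that $(Y^s)^t=Y^{s+t}$.) Derivatives
of site functions at $Y^s$ are of this form. Local operators map hull functions
to hull functions, and $B^*$ is also the adjoint for $\hp{\cdot,\cdot}$. We
write $\|B\|_k$ for the supremum of the entries and their $s$-derivatives up to
order $k$.

\subsection{Straightening the family}\label{s:flat}
Put $n_1=n$ and $n_j=2$ for $j\ge2$. We identify $\cS$ with $\prod_j\R^{n_j}$ by
keeping the vertical component only in the first layer. The new variables are
fields $v=(w,p)$ on $\Lambda$, with $w(\ell)\in\R^{n_j}$ and
$p(\ell)\in\R^{nS_j-n_j}$. The two parts of any other such field $u$ are written
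$u^w,u^p$. We identify $s\in\cS$ with the \emph{constant field} $(s_j,0)$, and set
\[
 \cD v:=(Dw,p),\qquad z_\ell:=\ell+w(\ell)^\parallel .
\]
Translations and relabellings act on $w(\ell)$ as they do on $y_0(\ell)-\ell$,
and on $p$ as they do on a site function.

Fix $0\le\zeta_j\in C_c^\infty(\R^2)$ with $\sum_{\ell\in\cL_j}\zeta_j(\xi-\ell)=1$,
so that $\int\zeta_j=1/\sd_j$. Given $v$, define the $\cS$-valued interpolant of
a field $u$, and the \emph{local phase} $\sigma$ of $v$, by
\[
 (Iu)_j(\xi):=\frac{\sum_{\ell\in\cL_j}\zeta_j(\xi-z_\ell)u^w(\ell)}
 {\sum_{\ell\in\cL_j}\zeta_j(\xi-z_\ell)},\qquad
 \sigma:=Iv,\qquad\sigma_\ell:=\sigma(z_\ell).
\]

\begin{lemma}\label{lem:chart}
There is a change of variables $y=\Psi(v)$ with $\Psi(s)=Y^s$ for all
$s\in\cS$. Both $\Psi$ and $\Psi^{-1}$ are local and smooth in the sense of
V.1, and commute with translations and relabellings.
\end{lemma}

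\begin{proof}
We first read off the phase from the atoms of species $1$. Fix a bump function
$\eta\ge0$. Let $\mathsf m_\ell(y)\in\cS$ have as its $i$-th component the first
$n_i$ coordinates of the mean of $y_1(\ell')-\ell'$ over $\ell'\in\cL_i$, with
weights $\eta((y_1(\ell')-y_1(\ell))^\parallel/R)$. Then $\mathsf m_\ell(Y^s)-s$
consists of weighted means of $U_{i1}(\omega_{\ell'}(s))$. Its $s$-derivative tends
to zero uniformly as $R\to\infty$, because the weights contribute $O(1/R)$ and
$\partial_cU$ has mean zero. For a fixed large $R$, the map
$s\mapsto\mathsf m_\ell(Y^s)$ is therefore a diffeomorphism of $\cS$. Let
$\Theta_\ell(y)$ be the phase $s$ with $\mathsf m_\ell(Y^s)=\mathsf m_\ell(y)$. It
depends only on $y_1$, and $\Theta_\ell(Y^s)=s$.

Now put
$\tilde w(\ell):=y_0(\ell)-\ell-U_{j0}(\omega_\ell(\Theta_\ell(y)))$, and let
$w(\ell)$ consist of its first $n_j$ coordinates. This determines $\sigma$. The
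components of $p$ are
\[
 p_\alpha(\ell):=y_\alpha(\ell)-Y_\alpha^{\sigma_\ell}(\ell)\quad(\alpha\ge1),
 \qquad
 p_0(\ell):=\tilde w(\ell)^\perp-\sigma_\ell^\perp\quad(\text{only if }n_j<n).
\]
To invert, compute $\sigma$ from $w$, then $\tilde w$ and $y_\alpha$ for
$\alpha\ge1$, then $\Theta$, and finally $y_0$. Each step is local, smooth and
equivariant, and $Y^s$ corresponds to $s$.
\end{proof}

Thus $T(s):=\delta\Psi(s)$ and its inverse are local operators, and
$T(s)c=\partial_cY^s$.

We shall use the following \emph{factorization}: if a local operator $B$
annihilates the constant fields, then $B=B'\cD$ with $B'$ local and linear in
$B$. To see this, replace $u$ in $(Bu)(\ell)$ by $u-Iu(x_\ell(s))$, where $I$ is
formed with $v=s$. The $w$-part of this field is a convex combination of
differences of $u^w$ within a layer. Write each difference as a sum along the
lattice path that runs first in direction $e_{i1}$ and then in direction
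$e_{i2}$, where $i$ is that layer.

We fix $R_0$ large compared with the ranges of $\Psi^{\pm1}$ and with $\sup|U|$.
Since $\cD T^{-1}$ is local and annihilates $\partial_cY^s$, and $T$ is local,
\begin{equation}\label{equiv}
 \|\cD u\|_{\ell^2}\lesssim\|T(s)u\|_s\lesssim\|\cD u\|_{\ell^2}.
\end{equation}
Similarly, $\cD v(\ell)$ is a site function of $y$ that vanishes on the family.
So if $\xi\in\Z^2$ is nearest to $y_0(\ell)^\parallel$ and $\se_y(\xi)$ is small,
then $v=\Psi^{-1}(y)$ is defined near $\ell$, and
\begin{equation}\label{equiv2}
 |\cD v(\ell)|\lesssim\se_y(\xi).
\end{equation}

We now fix notation for real-space estimates. Let $r_*$ be a radius that is
large compared with $R_0$ and with the ranges of the operators constructed in
this section, and let $\delta_0$ be small in terms of $r_*$. A field $v$ is
\emph{admissible} if $\|\cD v\|_{\ell^\infty}\le\delta_0$. Given such a $v$, for
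fields $u$ on $\Lambda$ and functions $\varphi$ on $\R^2$ we put
\[
 [u](\xi):=\max_{|z_\ell-\xi|\le r_*}|u(\ell)|,\qquad
 [\varphi](\xi):=\sup_{B_{r_*}(\xi)}|\varphi|,\qquad g:=[\cD v].
\]
Then $\|g\|_{L^2}\lesssim\|\cD v\|_{\ell^2}$. For a hull function $f$ we write
$f^v(\ell):=f_\ell(\sigma_\ell)$.

On each layer the piecewise affine interpolant of $\ell\mapsto z_\ell$ is a
perturbation of the identity with small Lipschitz constant. It is therefore a
bi-Lipschitz map of $\R^2$ onto itself. Summing along lattice paths, we obtain
for $z_\ell,z_{\ell'}\in B_{r_*/2}(\xi)$
\begin{equation}\label{freeze}
\begin{gathered}
 |(u-Iu(\xi))(\ell)|+|\nabla Iu(\xi)|\lesssim[\cD u](\xi),\qquad
 |\sigma_\ell-\sigma(\xi)|\lesssim g(\xi),\\
 f^v(\ell')=f_{\ell'}(\sigma_\ell)+O(g(\xi)),\qquad
 \sum_{\ell''\in\cL_j}\zeta_j(\xi-z_{\ell''})=1+O(g(\xi)).
\end{gathered}
\end{equation}
Taking $u=v$ shows that $\Psi(v)$ is defined and $\se_{\Psi(v)}\lesssim g$.

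\subsection{Normal form of the energy}
From now on, $V_\ell$ and $\cE$ also denote their compositions with $\Psi$. A
scalar site function $\cN$ is a \emph{null Lagrangian} if
$\sum_\ell(\cN_\ell(v')-\cN_\ell(v))=0$ whenever $v$ and $v'$ are admissible and
differ at finitely many sites.

\begin{lemma}\label{lem:nf}
Let $f(s):=\delta\cE(s)$ be the hull function of forces at the constant fields.
Then $f^w$ has mean zero on each $\T_j$, and
\begin{equation}\label{nf}
 V_\ell(v)=W_\ell(v)+(Kf)^v(\ell)\cdot\cD v(\ell)+\cN_\ell(v),
 \qquad K:=\cD(\cD^*\cD)^{-1},
\end{equation}
where $\cN$ is a null Lagrangian and $W$ is a site function with $W_\ell(s)=0$ and
$\delta W_\ell(s)=0$ for all $\ell$ and $s$.
\end{lemma}

\begin{proof}
We subtract three null Lagrangians. By \eqref{helm}, the hull function
$V_\ell(s)$ equals $\bar V_j+D^*\psi$. Put $\cN^1:=\bar V_j+D^*(\psi^v)$. Then
$V-\cN^1$ vanishes at all constant fields. Its first variation at $s$ therefore
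annihilates the constants, and has the form $B(s)\cD$.

Next put
\[
 \cN^2_\ell(v):=\sum_{\ell'}\big(B_{\ell\ell'}(\sigma_\ell)\cD v(\ell')
 -B_{\ell'\ell}(\sigma_{\ell'})\cD v(\ell)\big).
\]
Only sites near $\ell$ contribute, and the summand is antisymmetric in
$(\ell,\ell')$, so $\cN^2$ is a null Lagrangian. It vanishes at constant fields,
and
\[
 \delta(V-\cN^1-\cN^2)_\ell(s)[u]=J_\ell(s)\cdot\cD u(\ell),
 \qquad J_\ell:=\sum_{\ell'}B_{\ell'\ell}.
\]
Null Lagrangians exert no forces. Hence $f=\cD^*J$, and $f^w$ has mean zero.

By \eqref{helm}, the field $J-Kf$ has no $p$-part, and its $w$-part is
$\bar J^w_j+\curl^*\beta$. Put
$\cN^3:=(\bar J^w_j+\curl^*(\beta^v))\cdot Dw$. This is a null Lagrangian, by
summation by parts and $\curl D=0$. With $\cN=\cN^1+\cN^2+\cN^3$, the function $W$
defined by \eqref{nf} has the stated properties.
\end{proof}

Differentiating $\delta W_\ell(s)=0$ in $s$ shows that $\delta^2W_\ell(s)$
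annihilates the constants. Factorizing in both arguments gives
\begin{equation}\label{defA}
 \delta^2W_\ell(s)[u,u']=\<A^\ell(s)\cD u,\cD u'\>,\qquad
 A:=\sum_\ell A^\ell,\qquad H:=\cD^*A\cD .
\end{equation}
Here $A^\ell(s)$ is symmetric, smooth in $s$ and supported near $\ell$, and $A$ is
a local operator. If $f=0$, then $H=T^*\delta^2\cE(Y^s)T$. By \eqref{equiv}, the
inequality in \eqref{stable} is then equivalent to the existence of $\gamma>0$
with
\begin{equation}\label{coer}
 \<A(s)\cD u,\cD u\>\ge\gamma\|\cD u\|_{\ell^2}^2
 \qquad\text{for all $s$ and all finitely supported $u$.}
\end{equation}

\subsection{Correctors and the continuum model}\label{s:corr}

\begin{lemma}\label{lem:cell}
Let $A$ be a symmetric local operator satisfying \eqref{coer}. For each hull
function $f$ with $\bar f^w=0$ there is a unique hull function $u$ with
$\bar u^w=0$ and $\cD^*A\cD u=f$. Moreover,
\begin{equation}\label{tame}
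 \|u\|_k\le C_k\big(\|f\|_{k+2\tau}+\|A\|_{k+\tau}\|f\|_\tau\big),
\end{equation}
where $C_k$ depends on $A$ only through $\gamma$, $\|A\|_0$ and the range.
\end{lemma}

\begin{proof}
Apply \eqref{coer} to a hull function cut off at scale $R$, divide by $R^2$, and
let $R\to\infty$. This gives $\hp{AJ,J}\ge\gamma\hp{J,J}$ on the $L^2$-closure
$\mathcal G$ of the range of $\cD$. By the Lax--Milgram lemma there is a unique
$J\in\mathcal G$ with $AJ-Kf\perp\mathcal G$. Translations in $s$ preserve
$\mathcal G$, and they generate all translations of each $\T_j$. Difference
quotients therefore show that $J$ is smooth, with
\[
 \|J\|_k\le C_k\Big(\|Kf\|_k+\sum_{i=1}^k\|A\|_i\|J\|_{k-i}\Big).
\]
By interpolation,
$\|A\|_i\|J\|_{k-i}\le C_k(\|A\|_k\|J\|_0)^{i/k}(\|A\|_0\|J\|_k)^{1-i/k}$. Young's
inequality gives $\|J\|_k\le C_k(\|Kf\|_k+\|A\|_k\|Kf\|_0)$. Finally $J=\cD u$ for
$u=K^*J$, and each of $K,K^*$ loses at most $\tau$ derivatives.
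\end{proof}

For the rest of this section and in Section~\ref{s:proof}, Assumption~\ref{ass}
is in force. Thus \eqref{coer} holds, and
$\delta\cE=\sum_\ell\delta W_\ell$ at admissible fields.

For $P\in\cS\otimes\R^2$ let $\iota P:=((P_je_{j1},P_je_{j2}),0)$, which is $\cD$
applied to the affine field $(P_jx_\ell(s),0)$. Let the \emph{corrector} $\chi P$
be the solution of $H\chi P=-\cD^*A\iota P$ given by Lemma~\ref{lem:cell}. Set
\[
 \Phi:=\iota+\cD\chi,\qquad q:=A\Phi .
\]
Then $\cD^*q=0$. Consequently
\begin{equation}\label{flux}
 q^p=0,\qquad q^w=\bar q_j+\curl^*\beta
\end{equation}
for a hull function $\beta$. We define the symmetric tensor $\bA$ by
\begin{equation}\label{defC}
 \bA P:P':=\hp{A\Phi P,\Phi P'}=\hp{qP,\iota P'}.
\end{equation}
The $w$-part of $\Phi P$ has the same mean as that of $\iota P$. We may therefore
take $r_*$ so large that
\begin{equation}\label{inj}
 |P|\lesssim\max\{|\Phi_\ell(s)P|:x_\ell(s)\in B_{r_*/4}(\xi)\}
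 \qquad\text{for all }s,\xi,P .
\end{equation}

For admissible $v$ and smooth $\varphi:\R^2\to\cS$ we define
\[
 Q_v(u,u'):=\sum_\ell\delta^2W_\ell(\sigma_\ell)[u,u'],\qquad
 \varphi^\sharp(\ell):=(\varphi_j(z_\ell),0)+\chi^v(\ell)\nabla\varphi(z_\ell).
\]
If $v=s$ is constant, then $Q_v$ is the quadratic form of $H(s)$. In that case
the field $P^\sharp$ obtained from $\varphi(\xi)=P\xi$ satisfies
$\cD P^\sharp=\Phi(s)P$ and $H(s)P^\sharp=0$.

\begin{lemma}\label{lem:two}
Let $v$ be admissible, $\cD u\in\ell^2$ and
$[\nabla\varphi],[\nabla^2\varphi]\in L^2$. Then
\begin{equation}\label{two}
 \Big|Q_v(u,\varphi^\sharp)-\int\bA\nabla\varphi:\nabla Iu\Big|
 \lesssim\int[\cD u]\big([\nabla^2\varphi]+g[\nabla\varphi]\big).
\end{equation}
If $\varphi$ has compact support, this holds for every $u$. Moreover,
$\int\bA\nabla\varphi:\nabla\varphi\gtrsim\|\nabla\varphi\|_{L^2}^2$ whenever
$\nabla\varphi\in L^2$.
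\end{lemma}

\begin{proof}
Write $\approx$ for equality up to the right side of \eqref{two}. By
\eqref{freeze}, for $\ell'$ near $\ell$,
\[
 \cD\varphi^\sharp(\ell')=\Phi_{\ell'}(\sigma_\ell)\nabla\varphi(z_\ell)
 +O([\nabla^2\varphi]+g[\nabla\varphi]).
\]
Insert this in \eqref{defA}, and in the coefficient of $\cD u(\ell)$ replace every
phase by $\sigma_\ell$. We obtain
$Q_v(u,\varphi^\sharp)\approx\sum_\ell\cD u(\ell)\cdot q^v(\ell)\nabla\varphi(z_\ell)$.
By \eqref{flux}, the field $(q^v-\bar q_j)\nabla\varphi$ equals
$\curl^*(\beta^v\nabla\varphi)$ up to $O([\nabla^2\varphi]+g[\nabla\varphi])$. Since
$\curl D=0$ and $\int\zeta_j=1/\sd_j$,
\[
 Q_v(u,\varphi^\sharp)\approx\sum_\ell Du^w(\ell)\cdot\bar q_j\nabla\varphi(z_\ell)
 \approx\sum_j\sd_j\int\sum_{\ell\in\cL_j}\zeta_j(\xi-z_\ell)Du^w(\ell)
 \cdot\bar q_j\nabla\varphi(\xi)\,d\xi .
\]
Now $z_{\ell+e_{ji}}=z_\ell+e_{ji}+O(g)$, and $I$ preserves constants. Hence
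\[
 \sum_{\ell\in\cL_j}\zeta_j(\xi-z_\ell)D_iu^w(\ell)
 =(Iu)_j(\xi+e_{ji})-(Iu)_j(\xi)+O(g[\cD u]).
\]
The difference on the right is an average of translates of $\nabla(Iu)_je_{ji}$.
Moving the translations onto $\nabla\varphi$ and using \eqref{defC} proves
\eqref{two}.

For the last claim take $v=s$, $\varphi\in C_c^\infty$,
$\varphi_R=\varphi(\cdot/R)$ and $u=\varphi_R^\sharp$. Then $Iu-\varphi_R=O(1/R)$. So
\eqref{two} and an integration by parts give
$\<Hu,u\>\to\int\bA\nabla\varphi:\nabla\varphi$ as $R\to\infty$. On the other hand,
\[
 \|\cD u\|_{\ell^2}^2\to\int\hp{\Phi\nabla\varphi,\Phi\nabla\varphi}
 \ge\int\hp{\iota\nabla\varphi,\iota\nabla\varphi}\gtrsim\|\nabla\varphi\|_{L^2}^2 .
\]
The claim follows from \eqref{coer} and density.
\end{proof}

Thus $\bA$ satisfies the Legendre--Hadamard condition. Its fundamental solution
$G$ has the properties stated in Section~\ref{s:model}, and weak solutions of
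${\rm div}(\bA\nabla\psi)=0$ obey the usual interior estimates
\cite[Chapter 6]{Morrey}.

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

We first show that an equilibrium is locally close to a corrected affine field.
We then derive a constant-coefficient equation for its local phase, and
estimate the solution by convolution with $G$.

\subsection{Large-Scale Regularity}
In the next lemma, a site belongs to a disc if $x_\ell(s)$ does.

\begin{lemma}\label{lem:reg}
Let $1\le r\le R$ and $H(s)u=0$ in $B_R(\xi)$. Then
\[
 \min_P\|\cD u-\Phi(s)P\|_{\ell^2(B_r(\xi))}
 \le C_rR^{-3/2}\|\cD u\|_{\ell^2(B_R(\xi))} .
\]
\end{lemma}

\begin{proof}
After translating $s$ we may take $\xi=0$. For a scalar cut-off $\eta$, symmetry
of $H$ gives
\begin{equation}\label{ims}
 \<H\eta u,\eta u\>=\<Hu,\eta^2u\>
 -\frac12\sum_{\ell,\ell'}(\eta(\ell)-\eta(\ell'))^2\,
 u(\ell)\cdot H_{\ell\ell'}u(\ell').
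\end{equation}
With \eqref{coer}, this yields for large $L$ the Caccioppoli inequality
\begin{equation}\label{cacc}
 \|\cD u\|_{\ell^2(B_L)}\lesssim L^{-1}\|u\|_{\ell^2(B_{3L})}
 \qquad\text{if $Hu=0$ in $B_{3L}$.}
\end{equation}

Put ${\rm Exc}(R):=\min_PR^{-1}\|\cD u-\Phi(s)P\|_{\ell^2(B_R)}$. It suffices to
find $\theta\in(0,1/16)$ and $R_1$ such that
${\rm Exc}(\theta R)\le\theta^{1/2}{\rm Exc}(R)$ whenever $R\ge R_1$ and $Hu=0$ in
$B_R$. The lemma then follows by iterating down to the scale $\max(r,R_1)$.

Suppose that, for a given $\theta$, this fails along a sequence $s_k,u_k$ with
$R_k\to\infty$. Subtracting some $P^\sharp$ and normalizing, we may assume that
$\|\cD u_k\|_{\ell^2(B_{R_k})}=R_k$ and ${\rm Exc}(\theta R_k)>\theta^{1/2}$. After
subtracting constants, the functions $\psi_k:=R_k^{-1}Iu_k(R_k\,\cdot)$ are bounded
in $H^1(B_{1/2})$. A subsequence converges to some $\psi$, weakly in $H^1$ and
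strongly in $L^2$. Apply \eqref{two} with $v=s_k$ to $R_k^{-1}\varphi(\cdot/R_k)$,
where $\varphi\in C_c^\infty(B_{1/2})$. This gives
$\int\bA\nabla\varphi:\nabla\psi_k=O(1/R_k)$. Hence ${\rm div}(\bA\nabla\psi)=0$, and
\[
 |\psi(\xi)-\psi(0)-P\xi|\lesssim\theta^2\quad\text{on }B_{4\theta},
 \qquad P:=\nabla\psi(0).
\]
Apply \eqref{cacc} with $L=\theta R_k$ to $u_k-R_k\psi(0)-P^\sharp$. The corrector is
bounded, and $u_k$ differs from $Iu_k$ by $O([\cD u_k])$. Therefore
\[
 \limsup_k{\rm Exc}(\theta R_k)^2
 \lesssim\theta^{-4}\int_{B_{4\theta}}|\psi-\psi(0)-P\xi|^2\lesssim\theta^2 .
\]
The constant does not depend on $\theta$, so this is a contradiction if $\theta$
is small.
\end{proof}

We transfer this to the nonlinear problem by linearizing on an intermediate
scale. From now on, a site belongs to a disc if $z_\ell$ does. For admissible
$v$ put
\[
 h(\xi):=\min_P[\cD v-\Phi^vP](\xi)\le g(\xi).
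\]
A superscript $\rho$ denotes convolution with a standard mollifier supported in
$B_\rho$.

\begin{lemma}\label{lem:meso}
There is $\rho_0\ge r_*$ with the following property. Let $v$ be admissible,
$\rho\ge\rho_0$ and $R\ge8\rho$. Suppose that the forces vanish and
$g\le m\le\delta_0$ in $B_R(\xi)$. Then, with $\vartheta:=m^{1/10}+R^{-1/2}$,
\[
 h(\xi)\le Cm\vartheta,\qquad
 g(\xi)\le C|\nabla\sigma^\rho(\xi)|+C_\rho m\vartheta ,
\]
where $C$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $s=\sigma(\xi)$ and $r\in\{r_*,3\rho\}$. We claim that
for some $P$,
\begin{equation}\label{meso}
 |\cD v-\Phi(s)P|\le C_rm\vartheta\qquad\text{in }B_r(\xi).
\end{equation}
Put $L:=\min(m^{-1/5},R/4)$. If $L\le2r$, then $\vartheta$ is bounded below in terms
of $r$, and $P=0$ will do. Otherwise let $u=v-s$. In $B_{2L}(\xi)$ we have
$|u|\lesssim mL\le m^{4/5}$, so $|z_\ell-x_\ell(s)|<1$ there. Taylor expansion of the
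forces at $s$ gives $H(s)u=O(m^2L^2)$ at the sites with $x_\ell(s)\in B_L(\xi)$.

Let $u_1$ be supported on these sites and solve $Hu_1=Hu$ there. By \eqref{coer}
and the Poincar\'e inequality, $u_1$ exists and
$\|\cD u_1\|_{\ell^2}\lesssim m^2L^4\le m^{6/5}$. In particular,
$\|\cD(u-u_1)\|_{\ell^2(B_L(\xi))}\lesssim mL$. Lemma~\ref{lem:reg}, applied to
$u-u_1$, bounds the left side of \eqref{meso} by $C_r(mL^{-1/2}+m^{6/5})$. This
proves the claim.

By \eqref{inj}, $|P|\le C_rm$. For $r=r_*$ we may thus replace $\Phi(s)$ by $\Phi^v$
at a cost $O(m^2)$, which gives the bound on $h$. For $r=3\rho$, summing
\eqref{meso} along lattice paths and using that $\chi$ is bounded gives
\[
 \sigma(\xi')={\rm const}+P\xi'+O(|P|)+O_\rho(m\vartheta)
 \qquad\text{in }B_\rho(\xi).
\]
Hence $\nabla\sigma^\rho(\xi)=P+O(|P|/\rho)+O_\rho(m\vartheta)$. For large $\rho_0$ it
follows that $|P|\le2|\nabla\sigma^\rho(\xi)|+C_\rho m\vartheta$, and \eqref{meso}
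gives the bound on $g$.
\end{proof}

\subsection{Coarse-Grained Equation}
A direct Taylor expansion of the forces leaves the critical error $g^2[\varphi]$.
The next lemma improves it to $(gh+g^3)[\varphi]$.

\begin{lemma}\label{lem:coarse}
For admissible $v$ and $\varphi\in C_c^\infty(\R^2;\cS)$,
\begin{equation}\label{coarse}
 \Big|\<\delta\cE(v),\varphi^\sharp\>-\int\bA\nabla\sigma:\nabla\varphi\Big|
 \lesssim\int\Big((gh+g^3)[\varphi]+g^2[\nabla\varphi]+g[\nabla^2\varphi]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Near a site $\ell$, write $v=\sigma_\ell+v'$ and $\varphi^\sharp=c+u'$ with
$c=\varphi(z_\ell)\in\cS$. Then $v'=O(g)$ and $u'=O([\nabla\varphi])$. Recall that
$W_\ell$ and $\delta W_\ell$ vanish at all constant fields, and note that
$\delta W_\ell(v)[c]=\frac{d}{dt}W_\ell(\sigma_\ell+tc+v')|_{t=0}$. Taylor expansion
in $v'$ gives
\[
 \delta W_\ell(v)[\varphi^\sharp]=\delta^2W_\ell(\sigma_\ell)[v,\varphi^\sharp]
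 +\tfrac12\big\<(\partial_cA^\ell)(\sigma_\ell)\cD v,\cD v\big\>
 +O(g^2[\nabla\varphi]+g^3[\varphi]).
\]
The first terms sum to $Q_v(v,\varphi^\sharp)$, to which Lemma~\ref{lem:two}
applies. It remains to bound the sum of the second terms.

Let $P_\ell$ minimize the maximum of $|\cD v-\Phi^vP|$ over $B_{r_*/2}(z_\ell)$. If
$z_\ell\in B_{r_*/2}(\xi)$, this minimum is at most $h(\xi)$. Comparing $P_\ell$ with
a minimizer in the definition of $h(\xi)$ and using \eqref{inj}, we find
\begin{equation}\label{Posc}
 |P_\ell|\lesssim g(\xi),\qquad|P_\ell-P_{\ell'}|\lesssim h(\xi)
 \qquad\text{for }z_\ell,z_{\ell'}\in B_{r_*/2}(\xi).
\end{equation}
Define a tensor-valued hull function $\Gamma$, symmetric in its first two
arguments, and a finitely supported field $Z$ by
\[
 \Gamma_\ell(s)[P,P,c]:=\tfrac12\big\<(\partial_cA^\ell)(s)\Phi(s)P,\Phi(s)P\big\>,
 \qquad Z(\ell):=P_\ell\otimes P_\ell\otimes\varphi(z_\ell).
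\]
The second term equals $\Gamma^v(\ell)\cdot Z(\ell)+O((gh+g^3)[\varphi])$. By
\eqref{Posc}, both the oscillation of $Z$ over the sites of all layers in
$B_{r_*/2}(\xi)$ and the product $g(\xi)|Z|$ there are $O(\mathsf r(\xi))$, where
\[
 \mathsf r:=(gh+g^3)[\varphi]+g^2[\nabla\varphi].
\]

The essential point is that $\Gamma$ has total mean zero. Indeed,
$\partial_c(A\Phi P\cdot\Phi P)$ has mean zero and
$\partial_c\Phi=\cD\partial_c\chi$. Since $\cD^*q=0$,
\begin{equation}\label{null}
 \sum_j\sd_j\bar\Gamma_j[P,P,c]=\tfrac12\hp{(\partial_cA)\Phi P,\Phi P}
 =-\hp{qP,\cD\partial_c\chi P}=0 .
\end{equation}
By \eqref{helm} and \eqref{freeze}, $\Gamma^v=\bar\Gamma_j+D^*(\psi^v)+O(g)$ for a
hull function $\psi$. After summation by parts, the last two terms contribute
$O(\int\mathsf r)$ to $\sum_\ell\Gamma^v\cdot Z$. The first contributes
\[
 \int\sum_j\sd_j\bar\Gamma_j\cdot\sum_{\ell\in\cL_j}\zeta_j(\xi-z_\ell)Z(\ell)\,d\xi .
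\]
By \eqref{freeze}, the inner sum is independent of $j$ up to $O(\mathsf r(\xi))$. So
\eqref{null} shows that this integral is $O(\int\mathsf r)$ as well.
\end{proof}

\subsection{Decay of Strain and Phase}

\begin{proposition}\label{prop:decay}
There is $\delta_1\in(0,\delta_0]$ with the following property. Suppose that
$\kappa:=\|\cD v\|_{\ell^2}\le\delta_1$, and that the forces of $v$ vanish outside
some disc $B_{\Rdef}(0)$. Then there are $s_\infty$ and $\Pi$ such that, with
constants depending on $\Rdef$,
\begin{gather}
 g(\xi)\lesssim\kappa(1+|\xi|)^{-2},\qquad
 |\sigma(\xi)-s_\infty|\lesssim\kappa(1+|\xi|)^{-1},\label{d1}\\
 |\sigma(\xi)-s_\infty+\nabla G(\xi):\Pi|\lesssim\kappa|\xi|^{-2}\log|\xi|
 \qquad\text{for }|\xi|\ge2,\label{d2}\\
 \<\delta\cE(v),\varphi^\sharp\>=\Pi:P+O\big(\kappa^2(|c|+|P|)\big)
 \qquad\text{for }\varphi(\xi)=c+P\xi.\label{d3}
\end{gather}
\end{proposition}

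\begin{proof}
{\it Part I: representation.}
Apply the Hahn--Banach and Riesz theorems to \eqref{coarse}, regarding the
right side as a seminorm of the triple
$(\varphi,\nabla\varphi,\nabla^2\varphi)$. We obtain Radon measures $\nu'_k$ with
\[
 \int\bA\nabla\sigma:\nabla\varphi=\<\delta\cE(v),\varphi^\sharp\>
 +\sum_{k=0}^2\int\nabla^k\varphi\cdot d\nu_k' .
\]
For $k=0,1,2$ respectively, the mass of $\nu_k'$ on an open set is bounded by a
constant times the integral of $gh+g^3$, $g^2$, $g$ over its $r_*$-neighbourhood.
The forces are $O(\kappa)$, so the first term on the right pairs $\varphi$ and
$\nabla\varphi$ with point masses of size $O(\kappa)$ in $B_{\Rdef}$. Add these to
$\nu_0'$ and $\nu_1'$, and call the three resulting measures $\nu_k$.

The measures $\nu_0,\nu_1$ have total variation $O(\kappa)$. Testing with
$c\,\eta(\cdot/R)$ for a cut-off $\eta$, letting $R\to\infty$ and using
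$\nabla\sigma,g\in L^2$, we obtain
\begin{equation}\label{nomass}
 \nu_0(\R^2)=0 .
\end{equation}
Testing with cut-offs of $\nabla G^\rho(\xi-\cdot)$ gives
\begin{equation}\label{rep}
 \nabla\sigma^\rho=\sum_{k=0}^2(-1)^k\nabla^{k+1}G^\rho*\nu_k,
 \qquad|\nabla^{k+1}G^\rho(\xi)|\lesssim(\rho+|\xi|)^{-k-1}.
\end{equation}

{\it Part II: a first decay rate.}
Let $M(R):=\sup_{|\xi|\ge R}g(\xi)\le\kappa$. Take $R$ large in terms of $\rho$ and
$\Rdef$, and fix $|\xi|\ge4R$. Write $M=M(R)$, which we may assume positive, and
$\vartheta=M^{1/10}+|\xi|^{-1/2}$. We split the convolutions in \eqref{rep} into
the near zone $|\xi'-\xi|<|\xi|/4$ and the far zone.

The near zone contains no point masses from the core. On its
$r_*$-neighbourhood we have $g\le M$ and, by Lemma~\ref{lem:meso},
$h+g^2\lesssim M\vartheta$. The near contribution of $\nu_2$ is therefore
$O(M/\rho)$. That of $\nu_1$ is $O(M\|g\|_{L^2})=O(\kappa M)$. For $\nu_0$ put
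$L:=\min(1/M,|\xi|/4)$, so that $\vartheta\lesssim L^{-1/10}$. By the
Cauchy--Schwarz inequality, the region $|\xi'-\xi|<L$ contributes
\[
 O\big(M\vartheta\|g\|_{L^2}\sqrt{\log(2+L)}\big)=O(\kappa M).
\]
In the rest of the near zone the kernel is $O(M)$, and the contribution is
$O(M\|g\|_{L^2}^2)$. None of these constants depends on $\rho$ or $\Rdef$.

Let $\mathsf f(\xi)$ be the modulus of the far contribution. By
Lemma~\ref{lem:meso},
\[
 g(\xi)\le\big(C/\rho+C\kappa+C_\rho(\kappa^{1/10}+R^{-1/2})\big)M+C\mathsf f(\xi).
\]
Fix $\rho$ large and then $\delta_1$ small, both independently of $\Rdef$. For all
large $R$ we obtain
\begin{equation}\label{iter}
 M(4R)\le4^{-3}M(R)+C\sup_{|\xi|\ge4R}\mathsf f(\xi).
\end{equation}
By iteration, a bound $\mathsf f\lesssim\kappa|\xi|^{-b}$ with $0<b\le2$ implies
$g\lesssim\kappa(1+|\xi|)^{-b}$.

The far contribution of $\nu_1$ is $O(\kappa|\xi|^{-2})$. So is that of $\nu_2$, by
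the Cauchy--Schwarz inequality. That of $\nu_0$ is $O(\kappa|\xi|^{-1})$. Hence
$g\lesssim\kappa(1+|\xi|)^{-1}$.

{\it Part III: the sharp rate.}
Suppose that $g\lesssim\kappa(1+|\xi|)^{-b}$ with $1\le b\le2$. By
Lemma~\ref{lem:meso},
\begin{equation}\label{nu0}
 |\nu_0|(B_1(\xi))\lesssim\kappa(1+|\xi|)^{-b'},\qquad b':=2b+1/10 .
\end{equation}
By \eqref{nomass}, the far contribution of $\nu_0$ equals
\[
 \int_{|\xi'|\le|\xi|/2}\big(\nabla G^\rho(\xi-\xi')-\nabla G^\rho(\xi)\big)\,d\nu_0(\xi')
 +O\big(|\xi|^{-1}|\nu_0|(\{|\xi'|>|\xi|/2\})\big).
\]
If $b'\ne3$, this is $O(\kappa|\xi|^{-\min(2,b'-1)})$. So \eqref{iter} improves $b$
successively from $1$ to $1.1$, $1.3$, $1.7$ and $2$. This proves the bound on $g$
in \eqref{d1}.

{\it Part IV: the expansion.}
The masses of $\nu_0,\nu_1,\nu_2$ on $B_1(\xi)$ are now $O(\kappa)$ times
$(1+|\xi|)^{-4.1}$, $(1+|\xi|)^{-4}$ and $(1+|\xi|)^{-2}$ respectively. We may
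therefore integrate \eqref{rep} to
\[
 \sigma^\rho=s_\infty+G^\rho*\nu_0-\nabla G^\rho*\nu_1+\nabla^2G^\rho*\nu_2 .
\]
For large $|\xi|$ the last term is $O(\kappa|\xi|^{-2}\log|\xi|)$. In the other two
convolutions, the region $|\xi'|>|\xi|/2$ obeys the same bound. On
$|\xi'|\le|\xi|/2$ we expand the kernels about $\xi$ and use \eqref{nomass}. Since
$\sigma-\sigma^\rho=O(\kappa(1+|\xi|)^{-2})$, this gives \eqref{d2} and the second
bound in \eqref{d1}, with
\[
 \Pi:P:=\int P\xi\cdot d\nu_0+P:\nu_1(\R^2).
\]
Finally, $\nu_0'$ and $\nu_1'$ have mass $O(\kappa^2(1+|\xi|)^{-4})$ on $B_1(\xi)$.
Their contributions to $\Pi$ and to \eqref{nomass} are thus $O(\kappa^2)$, which
proves \eqref{d3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\se_y$ is finite, only finitely many atoms lie over any bounded set. Since
$\se_y\in\ell^2$, estimate \eqref{equiv2} shows that $v=\Psi^{-1}(y)$ is defined at
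all but finitely many sites, with $\cD v\in\ell^2$.

Let $c^R\in\cS$ consist of the means of $w$ over $R\le|\ell|\le2R$ in each layer.
Let $\eta$ be smooth, with $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$. Put
$\tilde v:=c^R+\eta(\ell/R)(v-c^R)$. By the Poincar\'e inequality on the annulus,
\[
 \|\cD\tilde v\|_{\ell^2}\lesssim\|\cD v\|_{\ell^2(|\ell|\ge R/2)},
\]
which is less than $\delta_1$ for large $R$. By locality, $\Psi(\tilde v)$ and $y$
differ at finitely many atoms, and the forces of $\tilde v$ have finite support.
So Proposition~\ref{prop:decay} applies to $\tilde v$.

For large $|\xi|$ we have $\se_y(\xi)\lesssim g(\xi)$, which gives \eqref{main1}. For
large $|\ell|$ we have $y(\ell)=Y^{\sigma_\ell}(\ell)+O(g(z_\ell))$, and
$z_\ell=\ell+O(1)$ because $\sigma$ is bounded. Hence \eqref{d2} gives \eqref{main2}.
\end{proof}

\section{Discussion}\label{s:disc}

The $r^{-2}$ decay of strain survives the loss of periodicity, provided that
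strain is measured relative to the whole family of relaxed stackings. This has
two consequences for boundary conditions in simulations. The asymptotic stacking
must be treated as an unknown. And by \eqref{main2}, the leading correction is a
modulation of the phase in \eqref{family}, which oscillates with the local
stacking.

Three questions remain open. (1) The admissible size of $\varepsilon$ in
Theorem~\ref{th:kam} depends on the twist angles, and we have not estimated it.
Theorem~\ref{th:main} applies to strongly reconstructed bilayers at small angles
if Assumption~\ref{ass} holds there, but we have not verified this.

(2) For strong coupling or Liouville angles one expects the smooth family to
break up, as in the Aubry transition. Our method does not treat this pinned
regime.

(3) For $n=3$ and a frame-indifferent potential, \eqref{stable} requires the
sheet to be under tension, as does the stability assumption of \cite{OO}.
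Stress-free sheets have softer bending modes and need a different analysis.

\appendix
\section{Proofs and Additional Results}

\subsection{Proof of Theorem~\ref{th:kam}}
We use the Nash--Moser theorem with quadratic error
\cite[Part III, Theorem 3.3.1]{Ham}, in the following form. Let
$\cF(\varepsilon,X)$ be a smooth tame map between tame Fr\'echet spaces, defined
near $(0,X_0)$, with $\cF(0,X_0)=0$. Suppose that there are smooth tame maps
$\mathcal R(\varepsilon,X)b$, linear in $b$, and $\mathcal Q(\varepsilon,X)[b',b]$,
bilinear in $(b',b)$, such that
\begin{equation}\label{ham}
 \partial_X\cF\,\mathcal Rb=b+\mathcal Q[\cF,b]
\end{equation}
near $(0,X_0)$. Then $\cF(\varepsilon,X)=0$ has a smooth branch of solutions
$X(\varepsilon)$ through $X_0$.

For $U$ near $U^0$, let $F=F(\varepsilon,U)$ be the hull function of forces of
$V+\varepsilon V'$ at $Y^s$, in the original variables. Its derivative
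$\partial_UF$ is the Hessian at $Y^s$, acting on hull functions. Apply
Lemmas~\ref{lem:chart} and~\ref{lem:nf} to this $U$, with the radius $R$ chosen for
$U^0$. This gives $T=T(U)$ and $A=A(\varepsilon,U)$, with uniformly bounded ranges.
The force in the new variables is $f=T^*F$. Computing the Hessian in the new
variables by the chain rule, and again from \eqref{nf}, we obtain
\begin{equation}\label{conj}
 T^*\,\partial_UF\,T=\cD^*A\cD+E[F].
\end{equation}
Here the local operator $E[F]$ is the Hessian of
$\sum_\ell(KT^*F)^v\cdot\cD v$ at $s$, minus $F\cdot\delta^2\Psi(s)$. It is linear
in $F$.

All these objects are smooth tame functions of their arguments. Indeed, locally
in $s$, the entries of $F$, $T^{\pm1}$ and $\delta^2\Psi(s)$, and the derivatives of
order at most two of the transformed site potential at $s$, are fixed smooth
functions of $\varepsilon$, $s$ and the $2$-jets of $U$ at finitely many points
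$\omega_{\ell'}(s)$. (The implicit function $\Theta$ enters only through its
derivatives at $Y^s$.) The operators $A$ and $E[F]$ arise from these by finite
sums, products, $s$-derivatives and the multipliers in \eqref{helm}, each of which
loses a fixed number of derivatives.

In particular, $\|A(\varepsilon,U)-A(0,U^0)\|_0$ is small near $(0,U^0)$. Hence
$A(\varepsilon,U)$ satisfies \eqref{coer} there with $\gamma/2$ in place of $\gamma$,
whether or not $F=0$. By \eqref{tame} and the resolvent identity, the solution in
Lemma~\ref{lem:cell} is a smooth tame function of $(\varepsilon,U)$ and the right
side.

We add an unknown $\lambda\in\cS$, regarded as a constant hull function, and set
\[
 \cF(\varepsilon,U,\lambda):=F(\varepsilon,U)+(T^*)^{-1}\lambda .
\]
By Lemma~\ref{lem:nf}, $(T^*F)^w$ has mean zero. Therefore
\begin{equation}\label{lam}
 \lambda=\overline{(T^*\cF)^w},\qquad F=\cF-(T^*)^{-1}\lambda ,
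\end{equation}
and both are tame linear functions of $\cF$. Given a hull function $b$, let
$\dot\lambda:=\overline{(T^*b)^w}$, solve $\cD^*A\cD u=T^*b-\dot\lambda$ by
Lemma~\ref{lem:cell}, and put $\mathcal Rb:=(Tu,\dot\lambda)$. By \eqref{conj},
\[
 \partial_{(U,\lambda)}\cF\,\mathcal Rb
 =b+(T^*)^{-1}E[F]u+\big(\partial_U(T^*)^{-1}[Tu]\big)\lambda .
\]
In view of \eqref{lam}, this has the form \eqref{ham}. We obtain a smooth branch
$(U^\varepsilon,\lambda^\varepsilon)$ through $(U^0,0)$ with $\cF=0$. By \eqref{lam},
$\lambda^\varepsilon=0$ and $F(\varepsilon,U^\varepsilon)=0$. Since
$A(\varepsilon,U^\varepsilon)$ satisfies \eqref{coer}, $U^\varepsilon$ is a stable
sliding state. \qed

\subsection{Stability for a Slowly Varying Phase}

\begin{lemma}\label{lem:slow}
There are $c_0>0$ and $\delta_2\in(0,\delta_0]$ such that
$Q_v(u,u)\ge c_0\|\cD u\|_{\ell^2}^2$ whenever
$\|\cD v\|_{\ell^\infty}\le\delta_2$ and $\cD u\in\ell^2$.
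\end{lemma}

\begin{proof}
Normalize $\|\cD u\|_{\ell^2}=1$. For $\rho\ge1$ write $Iu=\varphi+\psi$, where
$\nabla\varphi$ is the sharp Fourier projection of $\nabla Iu$ onto frequencies at
most $1/\rho$, and $\|\psi\|_{L^2}\lesssim\rho$. By the Sobolev inequality,
\[
 \|[\nabla\varphi]\|_{L^2}\lesssim\|\nabla\varphi\|_{L^2}\lesssim1,\qquad
 \|[\nabla^2\varphi]\|_{L^2}\lesssim1/\rho .
\]
Put $u':=u-\varphi^\sharp$. By \eqref{freeze} we have $\|u'\|_{\ell^2}\lesssim\rho$,
$\|I\varphi^\sharp-\varphi\|_{L^2}\lesssim1$ and
$\|\cD\varphi^\sharp\|_{\ell^2}\lesssim\|\nabla\varphi\|_{L^2}$. We split
\[
 Q_v(u,u)=Q_v(u',u')+Q_v(2u-\varphi^\sharp,\varphi^\sharp).
\]
The functions $\nabla\varphi$ and $\nabla\psi$ have disjoint Fourier supports. So
Lemma~\ref{lem:two} and an integration by parts give
\[
 Q_v(2u-\varphi^\sharp,\varphi^\sharp)
 =\int\bA\nabla\varphi:\nabla\varphi+O(\rho^{-1}+\delta_2)
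 \ge c\|\cD\varphi^\sharp\|_{\ell^2}^2-C(\rho^{-1}+\delta_2).
\]

For the other term take a smooth partition $\sum_k\eta_k^2=1$ of $\R^2$ at scale
$L$, evaluated at the points $z_\ell$. Near the support of $\eta_k$ the phase is
constant up to $O(\delta_2L)$. By \eqref{coer},
\[
 Q_v(\eta_ku',\eta_ku')\ge(\gamma-C\delta_2L)\|\cD(\eta_ku')\|_{\ell^2}^2 .
\]
Sum over $k$, and apply \eqref{ims} to the matrices of $Q_v$ and of $\cD^*\cD$. If
$\delta_2L$ is small, we obtain
$Q_v(u',u')\ge\frac\gamma2\|\cD u'\|_{\ell^2}^2-C\rho^2/L^2$. Finally,
$\|\cD u'\|_{\ell^2}^2+\|\cD\varphi^\sharp\|_{\ell^2}^2\ge\frac12$. Choose $\rho$
large, then $L$ large, then $\delta_2$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:pin}}
We work in the variables $v$ and write $\kappa=\|\cD v\|_{\ell^2}$. When small,
$\kappa$ and $\|\se_y\|_{\ell^2}$ are comparable. Constants may now depend on
$\Vdef$. By a translation we may assume $w(o)=0$. Proposition~\ref{prop:decay} then
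applies with a fixed $\Rdef$ to every equilibrium with small $\kappa$, and
$v=s_\infty+O(\kappa)$ near $o$.

{\it Proof of (i).}
We minimize $\mathcal J(v):=\sum_\ell W_\ell(v)+\mu\Vdef_o(v)$ over $\kappa\le\delta$.
We have
\begin{equation}\label{taylor}
 W_\ell(v)=\tfrac12\delta^2W_\ell(\sigma_\ell)[v,v]+O(g(z_\ell)^3).
\end{equation}
So the sum converges absolutely, and for small $\delta$ it is at least
$c_0\kappa^2/4$ by Lemma~\ref{lem:slow}.

Let $v_k$ be a minimizing sequence. Relabelling the layers $j\ge2$, we may assume
that $w_k$ is bounded at the origin of each layer. A subsequence converges
pointwise to some $v$ in the constraint set. Put $u_k=v_k-v$. For large $R$, and
uniformly in $k$, sites with $|\ell|>R$ interact only with sites with
$|\ell'|>R/2$. Hence \eqref{taylor} gives
\[
 \sum_{|\ell|>R}W_\ell(v_k)\ge\tfrac12Q_{v_k}(u_k,u_k)
 -C\delta\|\cD u_k\|_{\ell^2}^2-C\|\cD v\|_{\ell^2(|\ell|>R/2)}-o(1)
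\]
as $k\to\infty$, where $o(1)$ accounts for the terms of $Q_{v_k}$ with $|\ell|\le R$.
By Lemma~\ref{lem:slow}, the first two terms on the right have a nonnegative sum
if $\delta$ is small. Letting $k\to\infty$ and then $R\to\infty$ shows that $v$ is a
minimizer.

Comparing with a constant field that minimizes $\Upsilon$, we find
\[
 c_0\kappa^2/4-C\mu\kappa+\mu\big(\Upsilon(\sigma_o)-\min\Upsilon\big)\le0 .
\]
Thus $\kappa\lesssim\mu$ and $\Upsilon(\sigma_o)\le\min\Upsilon+C\mu$. For small $\mu$
the constraint is inactive. By \eqref{nf}, $\mathcal J$ and $\cE+\mu\Vdef_o$ change
by the same amount under finitely supported perturbations. So $y^\mu:=\Psi(v)$ is
a locally minimizing equilibrium, and $s_\infty=\sigma_o+O(\mu)$.

{\it Proof of (ii).}
By \eqref{d1}, $u:=v-s_\infty$ satisfies $|u(\ell)|\lesssim\kappa/(1+|z_\ell|)$. Its
cut-offs therefore converge to it uniformly and in the seminorm
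$\|\cD\cdot\|_{\ell^2}$, so we may use $u$ as a test field. The Taylor expansion in
the proof of Lemma~\ref{lem:coarse} gives
\[
 0=\sum_\ell\delta W_\ell(v)[u]+\mu\,\delta\Vdef_o(v)[u]
 =Q_v(v,v)+O(\kappa^3+\mu\kappa).
\]
By Lemma~\ref{lem:slow}, $\kappa\lesssim\mu$ if $\delta$ is small. Since
$\delta\cE(v)=-\mu\,\delta\Vdef_o(v)$, estimate \eqref{d3} with $P=0$ now reads
$\mu(\nabla\Upsilon(s_\infty)+O(\kappa))=O(\kappa^2)$. This proves (ii).

{\it Proof of (iii).}
Choose a frequency $k\ne0$ at which $U_{j\alpha}$ has a nonzero Fourier
coefficient. By \eqref{dio}, there is a basis vector $e$ such that $D_e$ has a
nonzero multiplier at $k$. On this mode $\partial_c$ acts as multiplication by
$2\pi{\rm i}\,\mathsf l(c)$, where $\mathsf l(c):=\sum_{i\ne j}k_i\cdot(c_j-c_i)$ is a
nonzero linear form on $\cS$. Since $G$ is a fundamental solution,
$\mathsf l\circ G$ is not constant. So there are $\Pi_0$ and $\xi_0\ne0$ with
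$\mathsf l(\nabla G(\xi_0):\Pi_0)\ne0$.

Take $\Vdef_\ell(v):=-\Pi_0:\nabla\sigma^\rho(z_\ell)$, which is a site function. At a
constant field the variation of $\sigma$ in direction $u$ is $Iu$, and
$IP^\sharp(\xi)=P\xi+O(|P|)$. Hence
$\delta\Vdef_o(s)[P^\sharp]=-\Pi_0:P+O(|P|/\rho)$. By \eqref{d3} and
$\kappa\lesssim\mu$,
\[
 \Pi/\mu=\Pi_0+O(1/\rho)+O_\rho(\mu).
\]
Fix $\rho$ large and let $\mu$ be small. Then $c(\xi):=-\nabla G(\xi):\Pi$ satisfies
$\mathsf l(c(\xi_0))\ne0$. If the strain were $o(|\xi|^{-2})$, then so would be
$\nabla\sigma$. This would give $\sigma-s_\infty=o(|\xi|^{-1})$, contradicting
\eqref{d2}.

Finally, \eqref{main2} yields, for each $m\ge1$,
\[
 D_e^mu_\alpha(\ell)=\big(\partial_{c(\ell)}D_e^mU_{j\alpha}\big)(\omega_\ell(s_\infty))
 +O(|\ell|^{-2}\log|\ell|).
\]
The function $\partial_{c(\xi_0)}D_e^mU_{j\alpha}$ has a nonzero Fourier coefficient,
so its modulus is bounded below on some ball $\mathcal O\subset\T_j$. Since $c$ is
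homogeneous of degree $-1$, the asserted lower bound holds for all large $\ell$ in
a narrow cone about $\xi_0$ with $\omega_\ell(s_\infty)\in\mathcal O$. By
equidistribution, these sites have positive density. \qed

\end{document}
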